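# A short proof that non-positively curved graph manifolds are virtually fibered

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Svetlov's theorem that a closed non-positively curved graph manifold has a finite cover fibering over the circle. After a standard reduction to product blocks, the cover is assembled from two cyclic covers of each block, glued according to one explicit formula. The same construction yields Svetlov's spectral criterion for virtual fibering.

## 0. Introduction

**0.1 Results.** Given a metric of non-positive sectional curvature (an NPC-metric) on a closed graph manifold, how does one find a finite cover that fibers over the circle? Here a graph manifold is an irreducible 3-manifold all of whose JSJ pieces are Seifert fibered. The existence of such a cover is the main theorem of Svetlov's paper [14].

**Theorem A.** *Every closed graph manifold with an NPC-metric has a finite cover that fibers over the circle.*

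The argument of [14] has three stages. The metric gives a solution of the Buyalo–Kobel'skiĭ equation [2]. A lemma of Neumann [10] turns a rational solution into an immersed horizontal surface. Finally, the Rubinstein–Wang criterion [11] shows that this surface embeds in a finite cover. Rational solutions need not exist, however (see the example at the end of §2). Buyalo and Svetlov point out this gap and close it with additional approximation arguments [3, Corollary 2.4]. Liu's stronger theorem on virtual specialness [7] uses Theorem A in its proof.

Our proof uses neither immersed surfaces nor a separability criterion, and it does not use the equation of [2]. We write down the cover and its map to the circle directly. The main idea is to replace the length $\sqrt q$ of a Seifert fiber, which may be irrational, by *two* rational numbers with product $-q$. They become the degrees, up to a common factor, of the fibration on the fibers of two covers of that block.

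The construction also proves the second theorem of [14]. The class $\mathfrak M$ and the symmetric matrix $H_M$ are defined in 0.2 and 0.4. A matrix is *supersingular* if its kernel contains a vector with no zero entry.

**Theorem B.** *A manifold $M\in\mathfrak M$ has a finite cover that fibers over the circle if and only if $H_M$ has a negative eigenvalue or is supersingular.*

**Remark.** Several ingredients are known, and we reprove them in the form we need.

- The Gram systems of §1 are the compatible cohomology classes of [3], differently normalized. Lemma 1.1 is [3, Lemma 2.2] and goes back to [6, 2].
- Gluing covers of blocks with prescribed multiplicities is a method of [8, 9, 15]. Step 3 of Proposition 1.3 is the classical fibering criterion for graph manifolds (cf. [4, §4]).
- Formula (4) is familiar in probability as Sarmanov's joint distribution with given marginals [12].
- The averaging in Proposition 2.1 resembles the averaging of flat metrics in [16]. Lemma 2.3 is one direction of the criterion of [2], as corrected in [3, Theorem 4.9]. The final computations with $H_M$ follow [14].

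The new step, as far as we know, is the two-valued construction of Lemma 1.2 and Proposition 1.3.

**0.2 The graph $\Gamma_M$.** Let $\mathfrak M$ be the class of closed connected oriented graph manifolds with at least one JSJ torus, all of whose pieces, called *blocks*, have orientable base orbifolds of negative Euler characteristic. A finite cover of $M\in\mathfrak M$ lies in $\mathfrak M$, and its blocks are the components of the preimages of the blocks of $M$.

The connected graph $\Gamma_M$ has a vertex $v\in V$ for each block $M_v$ and an edge $e\in E$ for each JSJ torus. Loops are allowed. We write $\partial v$ for the set of oriented edges starting at $v$, and $-w$ for the reverse of $w$. The boundary of $M_v$ consists of tori $T_w$, $w\in\partial v$. The torus $T_w$ is glued to $T_{-w}$, and we use the gluing to identify their homology groups. *In any formula involving an edge $w$ or $e$, the letters $v$ and $v'$ denote its initial and terminal vertices.*

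Orient the Seifert fibers of each block. A regular fiber $f_v$ is central in $\pi_1(M_v)$. Its class in $H_1(T_w)$, $w\in\partial v$, is denoted by $f_w$. By minimality of the JSJ decomposition, $f_w$ and $f_{-w}$ form a basis of $H_1(T_w;\mathbb Q)$.

**0.3 Invariants of graph manifolds.** This subsection and the next are needed only for Theorem B. Let $b_w$ be the intersection number of $f_w$ with $f_{-w}$ on $T_w$, oriented as part of $\partial M_v$. Then $b_w=b_{-w}\ne0$, and we put $b_e=|b_w|$ for the underlying edge $e$. The *charge* $k_v\in\mathbb Q$ is defined (see [3, Lemma 1.1]) by

$$\sum_{w\in\partial v}\frac{f_{-w}}{b_w}=k_vf_v\qquad\text{in }H_1(M_v;\mathbb Q).$$

**0.4 The matrix $H_M$.** Let $E_+$ be the set of edges with $k_vk_{v'}>0$. Call $s:V\to\{\pm1\}$ a *signing* if it has equal values at the ends of each edge of $E_+$, has opposite values at the ends of every other edge, and satisfies $s(v)k_v>0$ for some $v$. In the language of [14], this is a bipartition of the graph of signed components.

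Fix a signing $s$ if one exists, and put $s\equiv0$ otherwise. Then $H_M$ is the symmetric matrix of the quadratic form

$$c^tH_Mc=\sum_{v\in V}s(v)k_vc_v^2-2\sum_{e\in E_+\cup\{\text{loops}\}}\frac{c_vc_{v'}}{b_e}.$$

If $s\not\equiv0$, every loop belongs to $E_+$. The off-diagonal entries of $H_M$ are always non-positive.

## 1. Proof of Theorem A

Let $\mathfrak M_0\subset\mathfrak M$ consist of the manifolds whose blocks are products $F_v\times S^1$, with $F_v$ an oriented surface of positive genus. We use the following standard reduction [8, Proposition 4.4], [5, Lemma 2.1]: *a closed orientable graph manifold that is neither Seifert fibered nor finitely covered by a torus bundle has a finite cover in $\mathfrak M_0$.*

Let $M\in\mathfrak M$. Given classes $l_v\in H^1(M_v;\mathbb R)$, $v\in V$, put

$$q_v=l_v(f_v),\qquad x_w=(l_v|_{T_w})(f_{-w})\quad(w\in\partial v).$$

We call $\{l_v\}$ a *Gram system* if, for all vertices and edges,

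$$q_v>0,\qquad x_w=x_{-w},\qquad x_w^2\le q_vq_{v'}.$$

The system is *strict* if all the last inequalities are strict, and *rational* if all the $l_v$ are rational classes.

**Lemma 1.1.** *If $M\in\mathfrak M$ has an NPC-metric, then it has a strict Gram system.*

*Proof.* We use two standard facts about the action of $\pi_1(M)$ on the universal cover. They hold for every closed NPC manifold.

(a) [1, II.6.8] For $g\ne1$, the union of the axes of $g$ is a metric product $Y\times\mathbb R$, on which $g$ shifts the second coordinate by its translation length $|g|>0$. Every $h$ commuting with $g$ acts on this product by an isometry of $Y$ and a shift of $\mathbb R$ by a number $\tau_g(h)$. Thus $\tau_g$ is a homomorphism from the centralizer of $g$ to $\mathbb R$.

(b) [1, II.7.1] A subgroup $A\cong\mathbb Z^2$ acts as a lattice of translations on some isometrically embedded Euclidean plane $P$. This gives an inner product $\langle\ ,\ \rangle$ on $A\otimes\mathbb R$.

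Let $g,h\in A$ with $g\ne1$, and let $z\in P$. The plane $P$ is a union of axes of $g$. Computing distances first in $Y\times\mathbb R$ and then in $P$ gives

$$2|g|\,\tau_g(h)=d(z,ghz)^2-d(z,gz)^2-d(z,hz)^2=2\langle g,h\rangle .$$

Define $l_v$ to be the homomorphism $|f_v|\,\tau_{f_v}$ on $\pi_1(M_v)$. Conjugation in $\pi_1(M)$ does not affect this definition, so base points do not matter. Taking $A=\pi_1(T_w)$, we get $l_v|_{T_w}=\langle f_w,\cdot\rangle$ and $l_{v'}|_{T_{-w}}=\langle f_{-w},\cdot\rangle$. Hence

$$\begin{pmatrix}q_v&x_w\\ x_{-w}&q_{v'}\end{pmatrix}$$

is the Gram matrix of the basis $f_w,f_{-w}$. It is therefore symmetric and positive definite. ∎

**Lemma 1.2.** *If $M\in\mathfrak M$ has a strict Gram system, then it has a rational Gram system and rational numbers $t_{v,1},t_{v,2}$ $(v\in V)$ such that*

$$t_{v,1}t_{v,2}=-q_v,\qquad |x_w\,t_{v,i}\,t_{v',j}|\le q_vq_{v'}\quad\text{for all }v,w,i,j.\tag{1}$$

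*Proof.* The equations $x_w=x_{-w}$ are linear in the classes $l_v$ and have rational coefficients, so their rational solutions are dense among the real ones. The other conditions on a strict system are open. Hence there is a strict rational Gram system.

Choose rational $t_{v,1}$ close to $\sqrt{q_v}$ and put $t_{v,2}=-q_v/t_{v,1}$. Then $|x_wt_{v,i}t_{v',j}|$ is close to $|x_w|\sqrt{q_vq_{v'}}$, which is less than $q_vq_{v'}$. ∎

*Proof of Theorem A.* NPC-metrics lift to covers, so we may replace $M$ by any finite cover. In particular, we may assume that $M$ is orientable. If $M$ is covered by a torus bundle, we are done.

If $M$ is Seifert fibered, then, being aspherical, it is finitely covered by an oriented circle bundle over an oriented surface [13]. The fiber $f$ of this bundle is central and non-trivial in its fundamental group. By (a), $\tau_f$ is a homomorphism on that whole group with $\tau_f(f)\neq0$. So $f$ has infinite order in homology, the Euler number vanishes, and the bundle is a product.

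In the remaining case we may assume $M\in\mathfrak M_0$. By Lemmas 1.1 and 1.2, the next proposition finishes the proof.

**Proposition 1.3.** *Suppose that $M\in\mathfrak M_0$ has a rational Gram system and rational numbers $t_{v,i}$ satisfying* (1). *Then a finite cover of $M$ fibers over the circle.*

*Proof.* Define positive rational weights

$$p_{v,i}=\frac{q_v}{q_v+t_{v,i}^2},\qquad i=1,2.\tag{2}$$

Substituting $t_{v,2}=-q_v/t_{v,1}$ gives

$$\sum_ip_{v,i}=1,\qquad\sum_ip_{v,i}t_{v,i}=0,\qquad\sum_ip_{v,i}t_{v,i}^2=q_v.\tag{3}$$

For each oriented edge $w$ and $i,j\in\{1,2\}$ put

$$n_w(i,j)=N\,p_{v,i}\,p_{v',j}\left(1+\frac{x_w\,t_{v,i}\,t_{v',j}}{q_vq_{v'}}\right),\tag{4}$$

where the integer $N>0$ clears all denominators. These numbers are non-negative by (1), and $n_{-w}(j,i)=n_w(i,j)$. Write $d_{v,i}=Np_{v,i}$. Applying (3) at $v'$, we obtain

$$\sum_jn_w(i,j)=d_{v,i},\qquad\sum_jn_w(i,j)\,t_{v',j}=\frac{d_{v,i}t_{v,i}}{q_v}\,x_w.\tag{5}$$

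In particular, each $d_{v,i}$ is a positive integer.

*Step 1: the cover.* Cut $F_v$ along a non-separating simple closed curve and join $d_{v,i}$ copies cyclically. This gives a connected cover $F_{v,i}\to F_v$ in which every boundary circle has $d_{v,i}$ homeomorphic lifts. Thus $M_{v,i}=F_{v,i}\times S^1$ covers $M_v$, and its boundary contains $d_{v,i}$ copies of each $T_w$, $w\in\partial v$.

For each pair $\{w,-w\}$ and all $i,j$, glue $n_w(i,j)$ copies of $T_w$ in $\partial M_{v,i}$ to as many copies of $T_{-w}$ in $\partial M_{v',j}$, using the gluing map of $M$. By the first identity in (5), applied to $w$ and to $-w$, we can do this so that every boundary torus is used exactly once. The result is an $N$-fold cover $\widetilde M\to M$.

*Step 2: classes on the tori.* Let $T$ be a torus along which $M_{v,i}$ was glued to $M_{v',j}$ over $w$. Identify $T$ with $T_w$, and define $\lambda_T\in H^1(T;\mathbb Q)$ by

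$$\lambda_T(f_w)=t_{v,i},\qquad\lambda_T(f_{-w})=t_{v',j}.$$

This definition is the same from both sides of $T$. Now fix $v$, $i$ and $w\in\partial v$. Summing over the copies $T$ of $T_w$ in $\partial M_{v,i}$, we have

$$\sum_T\lambda_T=\frac{d_{v,i}t_{v,i}}{q_v}\;l_v|_{T_w}.\tag{6}$$

Indeed, both sides take the value $d_{v,i}t_{v,i}$ on $f_w$, and they agree on $f_{-w}$ by the second identity in (5).

Let $z_w\subset T_w$ be the boundary circle of $F_v\times\{0\}$, with the boundary orientation, and let $z_T$ be its copy in $T$. Evaluate (6) on $z_w$ and sum over $w\in\partial v$. Since $\sum_w z_w$ bounds in $M_v$, the result is

$$\sum_{T\subset\partial M_{v,i}}\lambda_T(z_T)=\frac{d_{v,i}t_{v,i}}{q_v}\;l_v\Bigl(\sum_{w\in\partial v}z_w\Bigr)=0.\tag{7}$$

*Step 3: the fibration.* Write $S^1=\mathbb R/\mathbb Z$. After an isotopy, we may assume that the gluing maps of $M$ are affine in the product coordinates. Choose an integer $K>0$ such that all the classes $K\lambda_T$ are integral. On each torus $T$ choose an affine map to $S^1$ representing $K\lambda_T$. On $\partial M_{v,i}=\partial F_{v,i}\times S^1$ these maps have the form

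$$(u,\theta)\longmapsto Kt_{v,i}\,\theta+h(u),\qquad h:\partial F_{v,i}\to S^1.$$

By (7), the degrees of $h$ on the boundary circles add up to zero. Since $F_{v,i}$ is connected, $h$ extends to a smooth map $F_{v,i}\to S^1$, which we take to be independent of the collar coordinate near the boundary. The same formula now defines a map on all of $M_{v,i}$.

These maps fit together to a smooth map $\widetilde M\to S^1$. It is a submersion, because its derivative in the direction $\theta$ is $Kt_{v,i}\ne0$. A submersion of a closed manifold to the circle is a fiber bundle, so any component of $\widetilde M$ is the required cover. This proves the proposition and Theorem A. ∎

## 2. Proof of Theorem B

For a finite cover $\pi:\widetilde M\to M$, we give the Seifert fibers of $\widetilde M$ the lifted orientations. If a block $B$ of $\widetilde M$ lies over $M_v$, its regular fiber $f_B$ then maps to $m_Bf_v$ for some integer $m_B>0$.

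**Proposition 2.1.** *If $M\in\mathfrak M$ is virtually fibered, then it has a Gram system.*

*Proof.* Let $\widetilde M$ be a fibered finite cover, and let $\Phi:\pi_1(\widetilde M)\to\mathbb Z$ be induced by the fibration. Then $\ker\Phi$ is the fundamental group of a closed orientable surface, so the centralizers of its non-trivial elements are abelian. If $\Phi(f_B)=0$ for some block $B$, then $\pi_1(B)\cap\ker\Phi$ is abelian and $\pi_1(B)$ is solvable. This is impossible, because the base of $B$ is hyperbolic. Hence $t_B=\Phi(f_B)/m_B\ne0$ for every $B$. Put

$$l_v=\sum_{B\text{ over }M_v}t_B\operatorname{tr}(\Phi|_B),$$

where $\operatorname{tr}:H^1(B;\mathbb R)\to H^1(M_v;\mathbb R)$ is the transfer, obtained by summing a cochain over the lifts of each simplex.

Let $T\subset\partial B$ cover $T_w$ with degree $\deg T$. Write $\Phi|_T=\pi^*\lambda_T$ with $\lambda_T\in H^1(T_w;\mathbb R)$. Then $\lambda_T(f_w)=t_B$, and the transfer of $\Phi|_T$ is $(\deg T)\lambda_T$. Since the transfer commutes with restriction to the boundary,

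$$l_v|_{T_w}=\beta(f_w,\cdot),\qquad\text{where}\quad\beta=\sum_{T\text{ over }T_w}(\deg T)\,\lambda_T\otimes\lambda_T.$$

The form $\beta$ is symmetric and positive semidefinite, it is the same for $w$ and $-w$, and $\beta(f_w,f_w)>0$. So $\{l_v\}$ is a Gram system. ∎

**Lemma 2.2.** *Suppose that $M\in\mathfrak M$ has a strict Gram system, or a rational Gram system with every $\sqrt{q_v}$ rational. Then $M$ is virtually fibered.*

*Proof.* Take a finite cover in $\mathfrak M_0$ and put $l_B=m_B\pi^*l_v$. This replaces $q_v$ by $m_B^2q_v$ and $x_w$ by $m_Bm_{B'}x_w$, where $B'$ is the adjacent block. Either hypothesis is preserved, so we may assume $M\in\mathfrak M_0$. In the first case (1) is provided by Lemma 1.2. In the second it holds with $t_{v,1}=-t_{v,2}=\sqrt{q_v}$. Now apply Proposition 1.3. ∎

We next describe Gram systems numerically. By duality, the kernel of $H_1(\partial M_v;\mathbb Q)\to H_1(M_v;\mathbb Q)$ has dimension $|\partial v|$. It is therefore spanned by the relations that identify the classes $f_w$, $w\in\partial v$, with one another, together with the relation defining $k_v$. A real or rational class on $\partial M_v$ extends over $M_v$ exactly when it respects these relations.

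Put $y_e=x_w/b_w$. It follows that the numbers arising from Gram systems are precisely the solutions of

$$k_vq_v=\sum_{e\in\partial v}y_e,\qquad q_v>0,\qquad|y_e|\le\frac{\sqrt{q_vq_{v'}}}{b_e},\tag{8}$$

where a loop is counted twice in the sum. Strict systems correspond to strict inequalities, and rational systems to rational solutions. This is the equation of [2], written in variables that make it linear.

**Lemma 2.3.** *If $M\in\mathfrak M$ has no strict Gram system, then $s\not\equiv0$ and $H_M$ is positive semidefinite.*

*Proof.* The strict inequalities in (8) define a non-empty open set $C$ of pairs $(q,y)$. It is convex because the geometric mean is concave. By assumption, $C$ misses the subspace defined by the equations in (8). So some linear functional vanishes on that subspace and is positive on $C$. Such a functional is a linear combination of the equations. Thus there are real numbers $\sigma_v$ with

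$$\sum_v\sigma_vk_vq_v-\sum_e(\sigma_v+\sigma_{v'})y_e>0\quad\text{on }C.$$

Taking $y=0$ shows that $\sigma_vk_v>0$ for some $v$. Passing to the closure of $C$ and writing $q_v=a_v^2$, we get

$$\sum_v\sigma_vk_va_v^2\ \ge\ \sum_e|\sigma_v+\sigma_{v'}|\frac{a_va_{v'}}{b_e}\qquad\text{whenever all }a_v\ge0.\tag{9}$$

Vectors supported at one vertex show that $\sigma_vk_v\ge0$ for all $v$. If $\sigma_vk_v=0$, let $a_v\to\infty$ with the other coordinates equal to $1$. Then (9) forces $\sigma_{v'}=-\sigma_v$ for every edge at $v$. In particular, a zero of $\sigma$ would spread over the connected graph $\Gamma_M$, so $\sigma$ has no zeros.

Thus $\operatorname{sgn}\sigma_v=\operatorname{sgn}k_v$ where $k_v\ne0$, and $\sigma$ changes sign along every edge at a vertex of zero charge. Hence $\operatorname{sgn}\sigma$ is a signing. By connectedness the only other candidate is $-\operatorname{sgn}\sigma$, which is excluded because $\sigma_vk_v\ge0$ for all $v$. So $s=\operatorname{sgn}\sigma$.

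On $E_+$ we have $|\sigma_v+\sigma_{v'}|\ge2\sqrt{|\sigma_v\sigma_{v'}|}$. With $c_v=\sqrt{|\sigma_v|}\,a_v$, inequality (9) therefore gives $c^tH_Mc\ge0$ for every non-negative vector $c$. For arbitrary $c$, let $|c|$ be the vector of absolute values. Since the off-diagonal entries of $H_M$ are non-positive, $c^tH_Mc\ge|c|^tH_M|c|\ge0$. ∎

*Proof of Theorem B.* Suppose that $H_M$ has a negative eigenvalue or is supersingular. By Lemmas 2.2 and 2.3, we need only treat the case where $s\not\equiv0$ and $H_M$ is positive semidefinite, and hence supersingular.

Since $H_M$ is rational, its kernel contains a rational vector $c$ with no zero entry. For $a=|c|$ we have $0\le a^tH_Ma\le c^tH_Mc=0$, so $H_Ma=0$. Put

$$q_v=a_v^2,\qquad y_e=\frac{s(v)a_va_{v'}}{b_e}\ \text{ for }e\in E_+,\qquad y_e=0\ \text{ for }e\notin E_+.$$

The $v$-th row of $H_Ma=0$, multiplied by $s(v)a_v$, is the equation (8) at $v$. So $M$ has a rational Gram system with every $\sqrt{q_v}$ rational, and Lemma 2.2 shows that $M$ is virtually fibered.

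Conversely, suppose that $M$ is virtually fibered and $H_M$ is positive semidefinite. We must show that $H_M$ is supersingular. If $s\equiv0$, all entries of $H_M$ are non-positive, so $H_M=0$ and we are done. Otherwise, take the solution of (8) given by Proposition 2.1 and put $a_v=\sqrt{q_v}>0$. Multiplying the equation at $v$ by $s(v)$ and summing over $v$ gives

$$\sum_vs(v)k_va_v^2=\sum_e\bigl(s(v)+s(v')\bigr)y_e\le2\sum_{e\in E_+}\frac{a_va_{v'}}{b_e}.$$

Thus $a^tH_Ma\le0$, whence $H_Ma=0$, and $H_M$ is supersingular. ∎

**Example.** Let $M\in\mathfrak M_0$ consist of two blocks, with charges $1$ and $2$, joined along two tori with $b_w=1$. Then (8) forces $q_1=2q_2$. So the fiber lengths $\sqrt{q_1}$ and $\sqrt{q_2}$ are never both rational, although $q_1=2$, $q_2=1$, $y_e=1$ is a strict solution.

For this solution, (1) holds with $(t_{1,1},t_{1,2})=(1,-2)$ and $(t_{2,1},t_{2,2})=(1,-1)$. With $N=6$, formula (4) gives

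$$\bigl(n_w(i,j)\bigr)=\begin{pmatrix}3&1\\0&2\end{pmatrix}$$

for both edges from the first block to the second. Hence $M$ has a fibered six-fold cover, made of covers of degrees $4,2$ of the first block and $3,3$ of the second.
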